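\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\rpw}{rpw}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Row pathwidth of complete binary trees by encoding leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hodor and Micek (2026) proved that the complete binary tree of height $h$ has
row pathwidth at least $\lfloor (h+1)/16\rfloor$.
We give a simpler proof: if the row pathwidth is less than $n$, then every leaf
can be described in fewer than $12n+h/4$ bits, whereas some leaf needs $h$ bits.
\end{abstract}

\maketitle

\section{Introduction}

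The \emph{row pathwidth} $\rpw(G)$ of a graph $G$ is the least $k$ such that
$H\boxtimes P$ contains a copy of $G$ for some graph $H$ of pathwidth $k$ and
some path $P$. These terms are recalled in Section~\ref{sec:proof}.
We write $T_h$ for the complete binary tree whose $2^h$ leaves are at distance
$h$ from the root. This note gives a new proof of the following theorem.

\begin{theorem}[Hodor and Micek~\cite{HM26}]\label{thm:main}
For all integers $h\ge 0$,
\[
    \rpw(T_h)\ge \left\lfloor (h+1)/16\right\rfloor .
\]
\end{theorem}

Row pathwidth is the counterpart of row treewidth, which is bounded on planar
graphs by the product structure theorem of Dujmovi\'c, Joret, Micek, Morin,
Ueckerdt, and Wood~\cite{DJMMUW20}. In contrast, row pathwidth is unbounded
already on trees: a growth estimate of Dvo\v{r}\'ak, Huynh, Joret, Liu, and
Wood~\cite{DHJLW21} yields $\rpw(T_h)\in\Omega(h/\log h)$.
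Bose, Dujmovi\'c, Javarsineh, Morin, and Wood~\cite{BDJMW22} asked whether the
logarithm can be removed, so as to match the upper bound
$\pw(T_h)=\lceil h/2\rceil$ up to a constant factor.
Theorem~\ref{thm:main} says that it can.

The proof in~\cite{HM26}, which its authors attribute to GPT-5.6 Sol Pro,
gives weight $(3/4)^d$ to each vertex of depth $d$ and bounds the total weight
of an arbitrary binary tree in $H\boxtimes P$ by induction on $\pw(H)$.
Each step deletes two shortest paths from $H$, sums a series to bound the weight
above them, and recurses into every remaining component of the tree.
We keep its underlying idea, which refines that of~\cite{DHJLW21}: remove a
thin set that meets every bag, and measure distances afresh from where the tree
leaves this set.

The difference is that we partition $H$ once, without reference to the tree,
and then follow a single root-to-leaf path and count the bits needed to
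describe it. This count replaces the weights, the series, and the induction
over subtrees. The partition is read off the bags greedily, so shortest paths
and connectivity are not needed either. It plays the role of the shortest path
decompositions of Abraham, Filtser, Gupta, and Neiman~\cite{AFGN22}.
Counting bits is a standard technique, surveyed by Morin, Mulzer, and
Reddad~\cite{MMR17}, and our way of writing integers is due to
Golomb~\cite{Golomb66}.

\section{Proof}\label{sec:proof}

The vertices of the \emph{strong product} $A\boxtimes B$ are the pairs in
$V(A)\times V(B)$. Two distinct pairs are adjacent if in each coordinate they
are equal or adjacent.
A \emph{path decomposition} of a graph $H$ is a sequence of subsets of $V(H)$,
called \emph{bags}, such that each vertex lies in a nonempty set of consecutive
bags and the ends of each edge share a bag.
The \emph{pathwidth} $\pw(H)$ is the least $k$ for which this is possible with
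bags of size at most $k+1$; it is $-1$ exactly when $H$ has no vertices.
A \emph{layering} of $H$ is a function $\mu\colon V(H)\to\mathbb{Z}$ whose
values on adjacent vertices differ by at most $1$.

The lemma below comes from the usual greedy way of covering a line by intervals.

\begin{lemma}\label{lem:runs}
Every nonempty graph $H$ has a set $Y$ of vertices and a layering $\mu$ such
that $\pw(H-Y)<\pw(H)$ and $\mu$ is injective on $Y$.
\end{lemma}

\begin{proof}
Take an optimal path decomposition with no empty bags. Cut it from left to right
into \emph{runs} of consecutive bags, extending each run for as long as its bags
have a common vertex. Let $y_j$ be a vertex common to the bags of the $j$th run,
and let $Y=\{y_1,y_2,\dots\}$. Since $Y$ meets every bag, $\pw(H-Y)<\pw(H)$.

Let $\mu(z)$ be the number of the run in which the vertex $z$ last appears.
By construction, no vertex lies in all bags of a run and also in the next bag.
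Hence $\mu(y_j)=j$, and $\mu$ takes only the values $j$ and $j+1$ on any bag of
the $j$th run. Since adjacent vertices share a bag, $\mu$ is a layering.
\end{proof}

To \emph{write} an integer $a$, we use one bit for its sign, three bits for
$|a|\bmod 8$, and then $\lfloor |a|/8\rfloor$ ones followed by a zero.
This takes at most $5+|a|/8$ bits, and a reader can tell where it ends.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\rpw(T_h)+1$. Regard $T_h$ as a subgraph of $H\boxtimes P$, where
$\pw(H)=n-1$ and the vertices of the path $P$ are consecutive integers.
Applying Lemma~\ref{lem:runs} until no vertex is left partitions $V(H)$ into
possibly empty sets $Y_1,\dots,Y_n$ and gives, for each $i$, a layering $\mu_i$
of $H[Y_i\cup\dots\cup Y_n]$ that is injective on $Y_i$.
A vertex $(z,t)$ of $T_h$ has \emph{rank} $i$ if $z\in Y_i$.
On the vertices of rank at least $i$, define $\phi_i(z,t)=(\mu_i(z),t)$. Then:
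\begin{enumerate}[(a)]
    \item $\phi_i$ is injective on the vertices of rank $i$;
    \item along an edge of $T_h$ whose ends have rank at least $i$, each
    coordinate of $\phi_i$ changes by at most $1$.
\end{enumerate}

We encode each leaf $x$ as a binary word in rounds $i=1,2,\dots$, while moving
a vertex $v$ from the root towards $x$. At the start of round $i$, every vertex
of the path from $v$ to $x$ will have rank at least $i$. Round $i$ is as follows.
\begin{itemize}
    \item If this path has no vertex of rank $i$, write the bit $0$.
    \item Otherwise, let $u$ be its last vertex of rank $i$. Write the bit $1$
    and the two coordinates of $\phi_i(u)-\phi_i(v)$. If $u=x$, stop.
    If not, write one bit to say which child of $u$ leads to $x$, and move $v$
    to that child.
\end{itemize}
Unless we stop, all ranks on the remaining path now exceed $i$, as promised.
So we stop within $n$ rounds.
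The word determines $x$: a reader who knows $v$ at the start of round $i$ and
sees the bit $1$ recovers $\phi_i(u)$, and hence $u$ by~(a). If $u$ is a leaf,
then it is $x$, and otherwise the next bit gives the new $v$.

A round of the first kind takes one bit. By~(b), a round of the second kind in
which the path from $v$ to $u$ has length $d$ takes at most
$2+2(5+d/8)=12+d/4$ bits. These paths are disjoint parts of the path from the
root to $x$, so their lengths add up to at most $h$. As the final round writes
no child bit, the word has length at most $12n-1+h/4$.

There are $2^h$ leaves and only $2^h-1$ binary words shorter than $h$. Therefore
\[
    h\le 12n-1+h/4 .
\]
This gives $h+1<16n$, and so $\lfloor (h+1)/16\rfloor\le n-1=\rpw(T_h)$.
\end{proof}

\begin{remark*}
If zero is always given a plus sign, then the five-bit word for $-0$ is unused.
It can mark the rounds of the first kind, so that the other rounds need no
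leading $1$. This gives $h\le 11n-1+h/4$, and hence the slightly better bound
$\rpw(T_h)\ge\lfloor (h+1)/15\rfloor$.
\end{remark*}

\section*{Statement of AI use}
This note, including its proof, was written by Claude, an AI model made by
Anthropic.

\end{document}
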